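\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\sub}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\smallskip\noindent}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf\large #1}\par\nobreak}
\newcommand{\qed}{\hfill$\square$\par}

\begin{document}
\begin{center}
{\bf\Large Milovanov's conjecture and the degrees of complete Poisson commutative subalgebras, especially for nilpotent Lie algebras of dimension at most nine}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Key words:} Milovanov's conjecture, Poisson commutative subalgebra, nilpotent Lie algebra, solvable Lie algebra, Pfaffian.\\
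AMS classification: 17B30, 17B63.

\hd{Abstract.} Milovanov conjectured that the symmetric algebra of a solvable Lie algebra always contains a complete Poisson commutative subalgebra generated in degrees at most two. We disprove this and determine exactly where it starts to fail. Over an algebraically closed field of characteristic zero the conjecture holds for all nilpotent Lie algebras of dimension at most eight and all solvable ones of dimension at most six. In these ranges the subalgebra can be taken polynomial and maximal. There are nilpotent counterexamples in every dimension from nine on, and solvable ones in every dimension from seven on. No constant can replace the number two, even for two-step nilpotent Lie algebras. On the other hand, degree $1+s(s+1)/2$ suffices for any solvable Lie algebra whose generic coadjoint orbits have dimension $2s$.

\sect{1. Introduction}
\hd{1.1} Throughout, $\g$ is a Lie algebra of finite dimension $n$, and the ground field $k$ is algebraically closed of characteristic zero. An element $\xi\in\g^*$ defines the alternating form $B_\xi(x,y)=\xi([x,y])$, with kernel $\g(\xi)$. We write $2s(\g)$ for the largest rank of these forms, so that the index is $i(\g)=n-2s(\g)$, and we put
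$$c(\g)=(n+i(\g))/2=n-s(\g).$$
This number bounds the transcendence degree of any Poisson commutative subalgebra of the symmetric algebra $S(\g)$. Such a subalgebra is {\it complete} if it attains the bound. It is {\it strongly complete} if, moreover, it is maximal among Poisson commutative subalgebras. Complete subalgebras exist for solvable $\g$ [M] and in fact for every $\g$ [Sa] (see also [Bo]). Let $d(\g)$ be the least $d$ such that some complete subalgebra is generated by elements of degree at most $d$.

\hd{1.2} Milovanov's conjecture, which dates from 1999 (see [O1, Conjecture 30] and [O2, 1.1]), states that $d(\g)\le 2$ whenever $\g$ is solvable. Korotkevich constructed complete families for real Lie algebras of small dimension, including the solvable ones of dimension six [K1, K2]. Ooms went through the classification of the complex nilpotent Lie algebras of dimension at most seven. For each of them he found a polynomial, strongly complete subalgebra with generators of degree at most two [O1]. Later he confirmed the conjecture for the filiform Lie algebras of dimension eight and for four infinite filiform series [O2].

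\hd{1.3} Our first result extends this theorem of [O1] to all nilpotent Lie algebras of dimension eight. Its proof uses no classification. The solvable part overlaps with [K1, K2] and is included in order to locate the first counterexample.

\hd{Theorem 11.} {\it Let $\g$ be nilpotent with $\dim\g\le 8$, or solvable with $\dim\g\le6$. Then $S(\g)$ has a strongly complete subalgebra which is freely generated by homogeneous elements of degree at most two.}

\medskip
Neither bound can be raised.

\hd{Theorem 14.} {\it There are solvable Lie algebras with $d(\g)=3$ in every dimension $n\ge7$, and nilpotent ones in every dimension $n\ge9$. In particular, Milovanov's conjecture is false.}

\medskip
The nilpotent counterexample of dimension nine has basis $x_2,\dots,x_{10}$ and nonzero brackets $[x_i,x_j]=x_{i+j}$ for $2\le i<j\le6$, $i+j\le 10$. Both counterexamples are detected by a criterion on the partial derivatives of a cubic invariant (Theorem 6).

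\hd{1.4} We also study how large $d(\g)$ can be in terms of $s=s(\g)$. Theorem 7 gives $d(\g)\le 1+s(s+1)/2$ for solvable $\g$, and $d(\g)\le s+1$ for two-step nilpotent $\g$. For the free two-step nilpotent Lie algebra on $2s+1$ generators we determine the least possible sum of the degrees in a complete family (Theorem 8). It follows that $d(\g)\ge 1+s/2$ for this algebra. Thus $d(\g)$ is unbounded, and the two-step estimate is optimal up to a factor two. We do not determine the exact maximum of $d(\g)$ for given $s$; see 3.4.

\sect{2. Preliminaries and general results}
\smallskip\noindent
We denote the center of $\g$ by $Z$, the centralizer of $x$ by $\g^x$, and linear spans by $\la\dots\ra$. We put $Z_2=\{x\in\g\mid[\g,x]\subset Z\}$. Note that $\dim[\g,x]$ is the codimension of $\g^x$, and that $Z_2$ commutes with $[\g,\g]$. A vector with polynomial coordinates is called {\it primitive} if these coordinates have no nonconstant common factor.

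\sub{2.1 Quadratic systems}
The Poisson bracket is given by $\{f,f'\}(\xi)=B_\xi(d_\xi f,d_\xi f')$. We often use the following fact from linear algebra:
\begin{equation}\label{rank}
\mbox{if $U$ is isotropic for $B_\xi$, then}\quad \mathrm{rank}\,(B_\xi|_{U^\perp})=\mathrm{rank}\,B_\xi-2\,\mathrm{codim}\,U^\perp .
\end{equation}
In particular, the rank drops by two on a hyperplane containing $\g(\xi)$.

\hd{Definition 1.} A {\it quadratic system} for $\g$ consists of $c(\g)$ pairwise Poisson commuting homogeneous elements of $S(\g)$, of degree one or two, whose differentials are linearly independent outside a closed subset of $\g^*$ of codimension at least two.

\hd{Lemma 2.}
\begin{itemize}
\item[(i)] A quadratic system freely generates a strongly complete subalgebra.
\item[(ii)] Let $\h\subset\g$ be a Lie subalgebra with $c(\h)=c(\g)$. Then $s(\h)\le s(\g)$, $d(\g)\le d(\h)$, and every quadratic system for $\h$ is one for $\g$.
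\end{itemize}

\noindent{\bf Proof.} The subalgebra $M$ in (i) is polynomial and complete. By [PPY, Theorem 1.1], homogeneous polynomials whose differentials are independent outside codimension two generate an algebraically closed subalgebra of $S(\g)$. An element commuting with $M$ is algebraic over $M$, by completeness, and so lies in $M$. Part (ii) is immediate from the definitions.\qed

\sub{2.2 Minimal Lie algebras}
Call $\g$ {\it minimal} if no proper Lie subalgebra $\h$ satisfies $c(\h)=c(\g)$. Every $\g$ contains a minimal subalgebra with the same value of $c$. A nonabelian minimal Lie algebra has no commutative polarization (CP), that is, no abelian subalgebra of dimension $c(\g)$. This reduction is a variant of the passage to quasi quadratic Lie algebras in [O2, Lemma 3.8], which is based on [EO, Proposition 1.6].

\hd{Lemma 3.} Let $\g$ be solvable, nonabelian and minimal. Then
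\begin{itemize}
\item[(i)] $\dim[\g,x]\ge2$ for all $x\notin Z$;
\item[(ii)] $\g$ is unimodular, and every semi-invariant in $S(\g)$ is an invariant;
\item[(iii)] $2s(\g)<\dim\g/Z$.
\end{itemize}

\noindent{\bf Proof.} If a subalgebra $\h$ of codimension one contains $\g(\xi)$ for generic $\xi$, then $s(\h)=s(\g)-1$ and so $c(\h)=c(\g)$. We produce such an $\h$ if any of the statements fails.

(i) If $\dim[\g,x]=1$, then $\g^x$ contains $\g(\xi)$ as soon as $\xi([\g,x])\ne0$.

(ii) For generic $\xi$ the algebra $\g(\xi)$ is abelian [D, 1.11.7] and preserves the symplectic form on $\g/\g(\xi)$. So it lies in the kernel of the character $x\mapsto\mathrm{tr}(\ad x)$. If $f\neq0$ is a semi-invariant of weight $\lambda$, then $\lambda(x)f(\xi)=\{x,f\}(\xi)=0$ for $x\in\g(\xi)$. So $\g(\xi)\subset\ker\lambda$ for generic $\xi$.

(iii) Otherwise $\g(\xi)=Z$ for generic $\xi$, and $Z$ lies in an ideal of codimension one.\qed

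\sub{2.3 Two constructions of quadratic systems}
The first construction generalizes the splitting of a cubic invariant in [O1, Example 33], which is credited there to Yakimova.

\hd{Proposition 4.} Let $s(\g)=2$, and let $a\notin Z$ be such that $A=Z+ka$ is an ideal. Suppose that $\g^a=A\oplus\la v,v'\ra$ has codimension two, that $\g$ acts on $\g^a/A$ with trace zero, and that $0\ne[v,v']\in[\g,a]$. Then $\g$ has a quadratic system.

\hd{Proof.} Here $\g^a$ is an ideal, being the centralizer of $A$. Put $p=[v,v']$. Choose $u_1,u_2$ such that $[u_1,a]=p$ and $q=[u_2,a]$ form a basis of $[\g,a]\subset A$. By the trace condition there are $H_1,H_2\in S^2(\g^a)$ with
$$\partial H_i/\partial v'=[u_i,v],\qquad \partial H_i/\partial v=-[u_i,v'].$$
Then $\{H_i,y\}=-p[u_i,y]$ for $y=v,v'$. Put $f=pu_2-qu_1+H_2$. Both $f$ and $H_1$ commute with $A$, and $\{f,y\}=-q[u_1,y]$ for $y=v,v'$. Hence
$$p\{f,\cdot\}=q\{H_1,\cdot\}\quad\mbox{on }S(\g^a),$$
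and in particular $\{f,H_1\}=0$.

If $[u_1,v]$ and $[u_1,v']$ are linearly independent, put $H=H_1$. Otherwise we may assume that $[u_1,v']=0$; then $\{f,v'\}=0$ and we put $H=v'$. A basis of $A$, together with $H$ and $f$, gives $n-2$ commuting elements. Their Jacobian matrix is block triangular. The rows $(\partial H/\partial v,\partial H/\partial v')$ and $(\partial f/\partial u_1,\partial f/\partial u_2)=(-q,p)$ are primitive, so we have a quadratic system.\qed

\hd{Proposition 5.} Let $\g$ be nilpotent and minimal with $n=8$, $\dim Z=2$ and $s(\g)=2$. Then $\g$ has a quadratic system.

\hd{Proof.} Take $a\in Z_2\setminus Z$ and put $A=Z+ka$, $\h=\g^a$. By Lemma 3 there are $u_1,u_2$ such that $p=[u_1,a]$ and $q=[u_2,a]$ form a basis of $Z$. The ideal $\h$ has dimension $6=c(\g)$, so it is not abelian. Put $w=pu_2-qu_1$, which commutes with $A$. By (\ref{rank}), a generic $B_\xi$ has rank two on $a^\perp=\h+k\,d_\xi w$. The vanishing of its $4\times4$ Pfaffians gives
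\begin{equation}\label{pf}
\{w,b\}[v,v']-\{w,v\}[b,v']+\{w,v'\}[b,v]=0\qquad(b,v,v'\in\h).
\end{equation}

We claim that the center of $\h$ is $A$. Indeed, if $b$ is central in $\h$, then (\ref{pf}) gives $p[u_2,b]=q[u_1,b]$. Hence $[u_1,b]=\gamma p$ and $[u_2,b]=\gamma q$ for some $\gamma\in k$, and $b-\gamma a\in Z$.

Now write $\h=A\oplus\la b,v,v'\ra$ with $[\g,b]\subset A$. The elements $m=[b,v]$ and $m'=[b,v']$ of $A$ are not both zero. If they are dependent, we arrange that $m'=0$.

{\it Case 1: $[v,v']\notin\la m,m'\ra$.} The ideal $(m,m')$ is prime, so by (\ref{pf}) it contains $\{w,b\}\in S^2(A)$. Thus $\{w,b\}=rm+r'm'$ with $r,r'\in A$. Put $f=w+rv+r'v'$. Put $f'=m'v-mv'$ if $m'\ne0$, and $f'=v'$ if $m'=0$. Both elements commute with the abelian subalgebra $U=A+kb$. For generic $\xi$ the space $U^\perp$ has codimension two, so it is isotropic by (\ref{rank}). Hence $\{f,f'\}=0$. We take a basis of $U$ together with $f',f$.

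{\it Case 2: $[v,v']\in\la m,m'\ra$.} After adding multiples of $b$ to $v$ and $v'$ we have $[v,v']=0$. Then $m,m'$ are independent, because $v'$ is not central in $\h$. By (\ref{pf}), $\{w,v\}=rm$ and $\{w,v'\}=rm'$ for some $r\in\h$. Choose $H\in S^2(\h)$ with $\partial H/\partial b=r$. Then $w-H$ commutes with $A$, $v$ and $v'$. We take a basis of $A$ together with $v,v',w-H$.

In both cases the Jacobian condition follows as in Proposition 4.\qed

\sub{2.4 An obstruction to degree two}
In this subsection $\g=V\oplus Z$ with $V=\la v_1,\dots,v_5\ra$, and $s(\g)=2$. We write $\nabla f=\sum(\partial f/\partial v_i)\,v_i$.

\hd{Theorem 6.} Let $C\in S^3(\g)$ be an invariant, and put $\ell_i=\partial C/\partial v_i$. Suppose that
\begin{itemize}
\item[(a)] the ideal $(\ell_1,\dots,\ell_5)$ has height at least three;
\item[(b)] $\la\ell_1,\dots,\ell_5\ra$ contains no nonzero square;
\item[(c)] the $\ell_i$ do not all lie in an ideal generated by three elements of $Z$.
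\end{itemize}
Then $d(\g)\ge3$.

\hd{Proof.} Let $R=S(\g)[\tau]$, where $\tau$ is a new Poisson central variable of degree one. Let $K$ be its quotient field and $I=(\ell_1,\dots,\ell_5)R$. Put $\ell=\nabla C$ and
$$B=\sum_{i<j}[v_i,v_j]\,v_i^*\wedge v_j^* .$$
The kernel of $B$ on $V\otimes K$ is the line $K\ell$. It contains the vector of signed $4\times4$ Pfaffians of $B$, and $\ell$ is primitive by (a). So these two quadratic vectors differ by a nonzero scalar. We choose $\vol\in\Lambda^5V^*$ such that $B\wedge B=2\,\iota_\ell\vol$, where $\iota$ denotes contraction.

By the theorem of Buchsbaum and Eisenbud [BE, Theorem 2.1; BH, 3.4.1], $I$ has height three and
$$0\longrightarrow R\stackrel{\ell}{\longrightarrow}R^5\stackrel{B}{\longrightarrow}R^5\stackrel{\ell}{\longrightarrow}R$$
is a free resolution of $R/I$. Hence the $\ell_i$ are linearly independent over $k$, and $\mathrm{Ext}^3_R(R/I,R)$ is cyclic. The latter module is isomorphic to the homology $H_2$ of the Koszul complex $(\Lambda V^*\otimes R,\iota_\ell)$ [BH, 1.6.16]. There is no nonzero $2$-cycle with constant coefficients, since the $\ell_i$ are independent. The cycle $B$ has linear coefficients and so is not a boundary. As $H_2$ is graded and cyclic, we conclude that
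\begin{equation}\label{kos}
\mbox{the class of $B$ generates $H_2$.}
\end{equation}

Suppose that $d(\g)\le2$. Since $c(\g)=\dim Z+3$, there are three commuting elements of degree at most two which are algebraically independent over $S(Z)$. Homogenize them with $\tau$ to commuting quadratic forms $F_1,F_2,F_3\in R$. The vectors $T_i=\nabla F_i$ have linear forms as coordinates. They span a three-dimensional isotropic subspace $L$ of $V\otimes K$, which necessarily contains $\ell$. Dividing $T_1\wedge T_2\wedge T_3$ by the greatest common divisor of its coordinates, we obtain a primitive homogeneous element $\pi\in\Lambda^3V\otimes R$ of degree $e\le3$.

{\it Case $e=3$.} Now $T_1\wedge T_2\wedge T_3$ is itself primitive. By Cramer's rule, every polynomial vector in $L$ is an $R$-linear combination of the $T_i$. In particular $L$ contains no nonzero constant vector, and $\ell=\sum y_iT_i$ with linear forms $y_i\in R$. Since $\ell$ and the $T_i$ are gradients, differentiation gives
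$$\sum_i\nabla y_i\wedge T_i=0 .$$
Multiplying by $T_2\wedge T_3$ we find $\nabla y_1\in L$, and likewise $\nabla y_2,\nabla y_3\in L$. These vectors are constant, hence zero. So $y_i\in Z+k\tau$. Setting $\tau=0$ in $\ell=\sum y_iT_i$ contradicts (c).

{\it Case $e\le2$.} The $2$-form $P=\iota_\pi\vol$ is decomposable with kernel $L$. As $L$ is isotropic and contains $\ell$, we have
$$\iota_\ell P=0,\qquad B\wedge P=0,\qquad P\wedge P=0 .$$
By (\ref{kos}), $P=\varphi B+\iota_\ell\Omega$. Here $\varphi\in R$ is homogeneous of degree $e-1$, and $\Omega\in\Lambda^3V^*$ is constant, with $\Omega=0$ if $e<2$. Define $\psi$ and $\chi$ by
$$B\wedge\Omega=\psi\,\vol,\qquad \Omega\wedge\iota_\ell\Omega=\chi\,\vol .$$
Then $\chi\in\la\ell_1,\dots,\ell_5\ra$. Applying $\iota_\ell$ gives $B\wedge\iota_\ell\Omega=\psi\,\iota_\ell\vol$ and $\iota_\ell\Omega\wedge\iota_\ell\Omega=\chi\,\iota_\ell\vol$. The equations $B\wedge P=0$ and $P\wedge P=0$ therefore become
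$$2\varphi+\psi=0,\qquad 2\varphi^2+2\varphi\psi+\chi=0 .$$
Thus $\chi=2\varphi^2$, and (b) forces $\varphi=\chi=0$.

It follows that $e=2$ and $\pi=\ell\wedge\omega$ for a constant $\omega\in\Lambda^2V$, dual to $\pm\Omega$. The equation $\chi=0$ says that $\ell\wedge\omega\wedge\omega=0$. Since the $\ell_i$ are independent, $\omega\wedge\omega=0$. So $\omega=e_1\wedge e_2$ with $e_1,e_2\in V$, and $L$ has basis $\ell,e_1,e_2$. Each $T_i\wedge\omega$ is then a multiple of $\pi$, and a polynomial multiple because $\pi$ is primitive. But $T_i\wedge\omega$ is linear and $\pi$ is quadratic. Hence $T_i\wedge\omega=0$ for all $i$, which is impossible for three independent vectors.\qed

\sub{2.5 Degree bounds in arbitrary dimension}
The upper bounds come from counting degrees in Vergne's construction [V; D, 1.12.10].

\hd{Theorem 7.} Let $\g$ be solvable and $s=s(\g)$.
\begin{itemize}
\item[(i)] $d(\g)\le 1+s(s+1)/2$.
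\item[(ii)] If $[\g,\g]\subset Z$, then $d(\g)\le s+1$.
\end{itemize}

\noindent{\bf Proof.} Choose a basis $x_1,\dots,x_n$ such that each $\g_i=\la x_1,\dots,x_i\ra$ is an ideal. Let $2s_i$ be the rank of the structure matrix $([x_j,x_l])_{j,l\le i}$ over the quotient field of $S(\g)$, and let $N_i$ be its kernel. Border a nonsingular principal submatrix of size $2s_i$ by one more row and column. The signed Pfaffians of size $2s_i$ of the bordered matrix form a vector in $N_i$. These {\it Pfaffian vectors} are homogeneous of degree $s_i$ and span $N_i$.

(ii) Let the basis begin with a basis of $Z$. For each of the $n-s$ indices $i$ with $s_i=s_{i-1}$ there is a Pfaffian vector $(e_{i1},\dots,e_{ii})\in N_i$ with $e_{ii}\neq0$. Its entries lie in $S(Z)$. Hence $f_i=\sum_je_{ij}x_j$ is Poisson central in $S(\g_i)$. It involves $x_i$ and has degree at most $s+1$. So the $f_i$ generate a complete subalgebra.

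(i) By Lemma 2 we may assume that $\g$ is minimal and nonabelian. For generic $\xi$, the space $L(\xi)=\sum_iN_i(\xi)$ is Vergne's polarization. It is a Lie subalgebra and is maximal isotropic for $B_\xi$. Its annihilator $L(\xi)^\circ\subset\g^*$ is the tangent space $L(\xi)\cdot\xi$ for the coadjoint action.

Let $j_1<\dots<j_s$ be the indices at which $s_i$ increases. Since the rank increases at $j_r$, some Pfaffian vector $e_r\in N_{j_r-1}$, of degree $r-1$, is not orthogonal to $x_{j_r}$. The linear form $B_\xi(e_r(\xi),\cdot)$ vanishes on $L(\xi)$ and on $\g_{j_r-1}$, but not on $x_{j_r}$. So these $s$ forms, of degrees $1,\dots,s$ in $\xi$, are a basis of $L(\xi)^\circ$. Consequently $L(\xi)^\circ$ has a primitive Pl\"ucker vector $\pi\in\Lambda^s\g^*\otimes S(\g)$ of degree at most $s(s+1)/2$.

Call a rational function a {\it first integral} if its differential lies in $L(\xi)$ for generic $\xi$. First integrals commute with each other. The map $\xi\mapsto L(\xi)$ is equivariant under the algebraic adjoint group, and this has two consequences.

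First, for $x\in L(\xi)$ the derivative of $L$ along $x\cdot\xi$ is induced by $\ad x$. It vanishes because $L(\xi)$ is a subalgebra. So the ratios of the coordinates of $\pi$ are first integrals.

Second, the group multiplies the primitive vector $\pi$ by scalars, so the coordinates of $\pi$ span a $\g$-module. By Lie's theorem this module contains a nonzero semi-invariant. By Lemma 3 it is an invariant, hence a first integral.

It follows that all coordinates of $\pi$ are first integrals. The same holds for the coordinates of $\xi\wedge\pi(\xi)$, since $\eta\wedge\pi(\xi)=0$ for $\eta\in L(\xi)^\circ$. The values of these polynomials at a generic $\xi$ determine the $s$-dimensional affine space $\xi+L(\xi)^\circ$. So they generate a Poisson commutative algebra of transcendence degree at least $n-s$.\qed

\medskip
Next let $\f_s=V\oplus\Lambda^2V$, with $V=\la x_1,\dots,x_{2s+1}\ra$ and $s\ge1$, be the free two-step nilpotent Lie algebra. Here $Z=\Lambda^2V$ and $s(\f_s)=s$. Put $V_j=\la x_1,\dots,x_j\ra$. For $0\le j\le s$ let $\kappa_j\in V_{2j+1}\otimes S^j(Z)$ be the Pfaffian vector spanning the kernel of the structure matrix of $V_{2j+1}$. These vectors describe Vergne's polarization of $\f_s$; compare [Ou].

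\hd{Theorem 8.} Let $f_1,\dots,f_c\in S(\f_s)$, $c=c(\f_s)$, be algebraically independent and Poisson commuting. Then
$$\sum_{i=1}^c(\deg f_i-1)\ \ge\ s(s+1)/2,$$
and this bound is attained. Moreover, $1+s/2\le d(\f_s)\le s+1$.

\hd{Proof.} The family of Theorem 7(ii) consists of a basis of $Z$ and $\kappa_0,\dots,\kappa_s$, viewed as elements of $S(\f_s)$. It attains the bound.

Since $c=\dim Z+s+1$, we may assume that $f_1,\dots,f_{s+1}$ are algebraically independent over $S(Z)$. Both lower bounds will follow from
\begin{equation}\label{sum}
\sum_{i=1}^{s+1}(\deg f_i-1)\ge s(s+1)/2 .
\end{equation}
Form the exterior product of the gradients of $f_1,\dots,f_{s+1}$ in the variables $x_j$. Specialize the $x_j$ in its coordinates to scalars so that it stays nonzero, and take the homogeneous part of highest degree. We get a nonzero $\pi\in\Lambda^{s+1}V\otimes S^e(Z)$, where $e$ is at most the left side of (\ref{sum}). For every $\zeta\in Z^*$, the multivector $\pi(\zeta)$ satisfies the Pl\"ucker relations and its contraction with $B_\zeta$ is zero, since these equations are homogeneous. So, if nonzero, it represents an isotropic subspace $L(\zeta)\subset V$.

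For fixed $e$ these equations define a nonempty, closed, $GL(V)$-stable subset of the projective space of $\Lambda^{s+1}V\otimes S^e(Z)$. By Borel's fixed point theorem we may replace $\pi$ by a solution which is an eigenvector for the stabilizer $G$ of the flag $(V_j)$.

By symplectic Gram--Schmidt, the form $\zeta_0=\sum_{j=1}^s x_{2j-1}^*\wedge x_{2j}^*$ has a dense $G$-orbit in $Z^*$. Hence $\pi(\zeta_0)\ne0$, and $L(\zeta_0)$ is stable under the stabilizer of $\zeta_0$ in $G$. This stabilizer contains the torus $\mathrm{diag}(t_1,t_1^{-1},\dots,t_s,t_s^{-1},t_0)$, so $L(\zeta_0)$ is spanned by some of the $x_j$. It also contains the transvections $x_{2j}\mapsto x_{2j}+x_{2j-1}$. Since $L(\zeta_0)$ is isotropic, it therefore contains no $x_{2j}$. Thus $L(\zeta_0)=\la x_1,x_3,\dots,x_{2s+1}\ra$. By equivariance, $L(\zeta)$ is spanned by $\kappa_0(\zeta),\dots,\kappa_s(\zeta)$ on the dense orbit. So $\pi$ is a multiple of $\kappa=\kappa_0\wedge\dots\wedge\kappa_s$ by a rational function.

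The coordinates of $\kappa$ at $x_1\wedge x_3\wedge\dots\wedge x_{2s+1}$ and at $x_1\wedge x_2\wedge x_4\wedge\dots\wedge x_{2s}$ are triangular determinants. Up to sign they equal
$$\prod_{j=1}^s\mathrm{Pf}(1,\dots,2j-1,2j)\quad\mbox{and}\quad\prod_{j=1}^s\mathrm{Pf}(1,\dots,2j-1,2j+1),$$
where $\mathrm{Pf}(J)$ is the principal Pfaffian of $([x_i,x_l])$ on the index set $J$. These generic Pfaffians are irreducible and pairwise distinct, so $\kappa$ is primitive. Hence $e\ge\deg\kappa=s(s+1)/2$.\qed

\sect{3. Solvable and nilpotent Lie algebras of small dimension}
\sub{3.1 Nilpotent Lie algebras with a center of codimension five}
One family needs separate treatment. Let $\g=Z\oplus\la u_0,u_1,u_2,a_1,a_2\ra$, with $[a_1,a_2]=0$ and
\begin{equation}\label{fam}
[u_0,u_i]=a_i,\quad [u_1,u_2]=r,\quad [u_0,a_i]=p_i,\quad [u_i,a_j]=m_{ij}\qquad(i,j=1,2),
\end{equation}
where $r,p_i,m_{ij}\in Z$. The Jacobi identity amounts to $m_{12}=m_{21}$. Let $m^\#$ be the adjugate of the matrix $m=(m_{ij})$, and regard $u=(u_1,u_2)$, $a=(a_1,a_2)$, $p=(p_1,p_2)$ as columns. Using $mm^\#=\det m$, one checks that
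\begin{equation}\label{cas}
C=(\det m)\,u_0-p^Tm^\#u+\tfrac12\,a^Tm^\#a+r(p_2a_1-p_1a_2)
\end{equation}
commutes with each basis element. So $C$ is an invariant.

The following changes of basis preserve the shape (\ref{fam}), the $a_i$ being redefined as $[u_0,u_i]$.
\begin{itemize}
\item[(A)] A linear substitution in $u_1,u_2$. It transforms $m$ as a $Z$-valued quadratic form.
\item[(B)] Adding $\lambda_1u_1+\lambda_2u_2$ to $u_0$. It replaces $p$ by $p+m\lambda$, and fixes $m$ and $r$.
\item[(C)] Adding elements of $\la a_1,a_2\ra$ to $u_1,u_2$. It changes $r$ by an arbitrary element of $\la m_{11},m_{12},m_{22}\ra$, and fixes $m$ and $p$.
\end{itemize}

\noindent{\bf Lemma 9.} Let $\g$ be as in (\ref{fam}), with $\dim Z=3$. Then $\g$ has a quadratic system in each of the following cases:
\begin{itemize}
\item[(i)] $m_{12}=0$, the elements $m_{11},m_{22}$ are independent, and $p_1,p_2\notin\la m_{11},m_{22}\ra$;
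\item[(ii)] $m_{11},m_{12},m_{22}$ are independent.
\end{itemize}

\noindent{\bf Proof.} In both cases $\det m\ne0$, so $s(\g)=2$. We need three commuting elements to adjoin to a basis of $Z$, whose Jacobian matrix with respect to $u_0,u_1,u_2,a_1,a_2$ has coprime $3\times3$ minors.

(i) By rescaling $u_2$ and applying (B) and (C), we reach a basis $x,y,z$ of $Z$ with
$$m_{11}=x,\quad m_{22}=y,\quad p_1=p_2=z,\quad r=\varepsilon z\quad(\varepsilon\in k).$$
Put $F_i=\frac12a_i^2-zu_i$. Then $\{u_0,F_i\}=\{F_1,a_2\}=\{F_2,a_1\}=0$, and
$$\{F_1,a_1\}=-xz,\qquad\{F_2,a_2\}=-yz,\qquad\{F_1,F_2\}=\varepsilon z^3 .$$
If $\varepsilon=0$, take $u_0,F_1,F_2$; the minors $z^2$ and $a_1a_2$ occur up to sign. If $\varepsilon\ne0$, take
$$zu_0+F_2,\qquad xu_0+F_1+\varepsilon za_1,\qquad xu_0+\varepsilon(y-z)a_1+\varepsilon za_2 .$$
These commute by the above formulas. Their minor for $u_1,u_2,a_2$ is $-\varepsilon z^3$. Their minor for $u_0,a_1,a_2$ is congruent to $xa_2(\varepsilon y-a_1)$ modulo $z$. So the minors are coprime.

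(ii) Put $x=m_{11}$, $y=m_{12}$, $z=m_{22}$. By (C) and (B) we may assume that $r=0$, $p_1=\alpha x+\beta z$ and $p_2=\gamma x+\delta z$. If $p=0$, then $Z+\la u_0,a_1,a_2\ra$ is a CP and we take a basis of it. Otherwise take
\begin{align*}
f_1&=\tfrac12zu_0+(2\gamma y-\alpha z)u_1-\gamma xu_2+\tfrac12a_2^2,\\
f_2&=-yu_0+(\delta z-\gamma x)u_1+(\alpha x-\beta z)u_2-a_1a_2,\\
f_3&=\tfrac12xu_0-\beta zu_1+(2\beta y-\delta x)u_2+\tfrac12a_1^2 .
\end{align*}
Then $xf_1+yf_2+zf_3=C$. The bracket $\{f_1,f_3\}$ is a combination of $a_1$ and $a_2$, with respective coefficients
\begin{align*}
&-\tfrac12\beta z^2-\tfrac12x(2\gamma y-\alpha z)+\tfrac12zp_1+x(2\gamma y-\alpha z)-\gamma xy=0,\\
&\tfrac12z(2\beta y-\delta x)+\tfrac12\gamma x^2-\tfrac12xp_2+\beta yz-z(2\beta y-\delta x)=0 .
\end{align*}
As $C$ is an invariant, it follows that $\{f_1,f_2\}=\{f_3,f_2\}=0$ as well.

The minor for $u_0,a_1,a_2$ is the irreducible polynomial $\frac12(za_1^2-2ya_1a_2+xa_2^2)$. Since $p\ne0$, the column for $u_1$ is not proportional to the column for $u_0$. So one of the minors for $u_0,u_1,a_j$ is nonzero. It has degree one in $a_1,a_2$, and is therefore coprime to the first minor.\qed

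\hd{Proposition 10.} Let $\g$ be nilpotent and minimal with $s(\g)=2$, $\dim\g/Z=5$ and $\dim Z\le3$. Then $\g$ has a quadratic system.

\hd{Proof.} Suppose not. Let $a\in Z_2\setminus Z$ satisfy $\dim[\g,a]\le2$. By Lemma 3, $\g^a=Z\oplus\la a,v,v'\ra$ has codimension two. As $\g$ has no CP, $[v,v']\ne0$. By nilpotency $\g$ acts on $\g^a/(Z+ka)$ with trace zero, so the Jacobi identity shows that $[v,v']$ is central. Proposition 4 now gives:
\begin{itemize}
\item[$(\ast)$] If $a\in Z_2\setminus Z$ and $\dim[\g,a]\le2$, then $\dim[\g,a]=2$, and $[\g^a,\g^a]$ is a line in $Z$ which is not contained in $[\g,a]$.
\end{itemize}
Since $Z_2\ne Z$, this forces $\dim Z=3$. Put $D=[\g,\g]+Z$ and $\nu=\dim D/Z$. We have $\nu\le3$, because a nonabelian nilpotent Lie algebra needs at least two generators. We treat each value of $\nu$ in turn.

\smallskip
{\it Case $\nu=0$.} Put $V=\g/Z$. Each $\zeta\in Z^*$ defines an alternating form $B_\zeta$ on $V$. Assume $\zeta\neq0$. If $a\notin Z$ represents an element of the kernel of $B_\zeta$, then $[\g,a]\subset\ker\zeta$. By $(\ast)$,
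\begin{equation}\label{zeta}
[\g,a]=\ker\zeta\qquad\mbox{and}\qquad\zeta([\g^a,\g^a])\ne0 .
\end{equation}
Suppose that this kernel contains a three-dimensional subspace $W$. The bracket $\Lambda^2W\to\ker\zeta$ kills a nonzero element, necessarily of the form $a\wedge b$. Then $\g^a=Z\oplus\la a,b,v\ra$ for some $v$, and $\zeta([b,v])=0$. This contradicts (\ref{zeta}).

So $B_\zeta$ has rank four for all $\zeta\ne0$. The kernels form a line bundle $\mathcal A$ on the projective plane of $Z^*$. It is spanned by the Pfaffian vector, so $\deg\mathcal A=-2$. The planes $\ker\zeta$ form a bundle $\mathcal K$ of rank two and degree $-1$. By (\ref{zeta}), the bracket gives a surjection $V\otimes\mathcal O\to\mathcal K\otimes\mathcal A^*$ onto a bundle of degree $3$. Its kernel $\mathcal W$, with fibers $\g^a/Z$, has degree $-3$. Hence $\Lambda^2(\mathcal W/\mathcal A)\cong\mathcal O(-1)$. The forms $B_\zeta$ define a map from this line bundle to $\mathcal O(1)$. Such a map is a section of $\mathcal O(2)$ and must vanish somewhere. This again contradicts (\ref{zeta}).

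\smallskip
{\it Case $\nu=1$.} Write $D=Z+ka$. Then $a\in Z_2$, and $[x,y]\equiv\omega(x,y)a$ modulo $Z$ for a nonzero $2$-form $\omega$. The Jacobi identity says that $\omega\wedge(\zeta\circ\ad a)=0$ for all $\zeta\in Z^*$. The forms $\zeta\circ\ad a$ span the annihilator of $\g^a$, which has dimension at least two. It follows that $\g^a$ has codimension two and is the kernel of $\omega$. Thus $\g^a=Z\oplus\la a,v,v'\ra\subset Z_2$, and $Z=[\g,a]\oplus k[v,v']$ by $(\ast)$.

Take a complement $U$ of $\g^a$. By adding multiples of $v,v'$ to a basis of $U$ we arrange that $[U,\g^a]\subset[\g,a]$. For $x\in\la a,v,v'\ra$ define $M_x\in\mathrm{End}(U)$ by $[u,x]=[M_xu,a]$. Then $M_a$ is the identity. So the $x$ with $\mathrm{tr}\,M_x=0$ form a plane not containing $a$, and this plane contains some $b\ne0$ with $\det M_b=0$. As $M_b$ is nilpotent, there is $u\ne0$ in $U$ with $M_bu=0$ and $M_bU\subset ku$.

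Now $\g^b$ contains $Z\oplus\la a,b,u\ra$, and equals it by $(\ast)$. In particular $M_b\ne0$, so $[u,a]\in[\g,b]$. But $[u,a]$ spans $[\g^b,\g^b]$. This contradicts $(\ast)$.

\smallskip
{\it Case $\nu=3$.} Take $a\in(D\cap Z_2)\setminus Z$. Then $\g^a\supset D$, so $\g^a=D$ by $(\ast)$. Write $D=Z\oplus\la a,v,v'\ra$ with $[\g,v']\subset Z+ka$. For all $x,y\in\g$,
$$[[x,y],v']=[x,[y,v']]-[y,[x,v']]\in[\g,a].$$
Hence $[v,v']\in[\g,a]$, contradicting $(\ast)$.

\smallskip
{\it Case $\nu=2$.} Write $D=Z\oplus\la a,b\ra$ with $a\in Z_2$ and $[\g,b]\subset Z+ka$. Then $D$ is abelian. Suppose that $b\notin Z_2$, and choose $x$ with $[x,b]\equiv a$ modulo $Z$. The elements $y$ with $[y,b]\in Z$ form a hyperplane, and they satisfy
$$[y,a]=[[y,x],b]+[x,[y,b]]=0 .$$
This contradicts Lemma 3(i). So $D\subset Z_2$.

The surjection $\Lambda^2(\g/D)\to D/Z$ has a one-dimensional kernel, spanned by some $u_1\wedge u_2$. Hence $\g$ has the form (\ref{fam}). If the quadratic form $m$ has a nontrivial zero, then by (A) we may assume that $m_{11}=0$. In that event $\g^{a_1}=Z\oplus\la a_1,a_2,u_1\ra$ and $[u_1,a_2]=[u_2,a_1]\in[\g,a_1]$, contradicting $(\ast)$.

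So $m$ has no nontrivial zero, and its entries span a space of dimension two or three. In dimension three, Lemma 9(ii) applies. In dimension two, $m$ is a pencil of binary quadratic forms without common zero, and such a pencil is spanned by two squares. By (A) we may then assume that $m_{12}=0$, with $m_{11},m_{22}$ independent. Applying $(\ast)$ to $a_1$ shows that $\la p_1,m_{11}\ra$ is a plane not containing $m_{22}$. Hence $p_1\notin\la m_{11},m_{22}\ra$, and likewise for $p_2$. So Lemma 9(i) applies. Either way $\g$ has a quadratic system, contrary to our assumption.\qed

\sub{3.2 The dimensions in which the conjecture holds}
{\bf Theorem 11.} Let $\g$ be nilpotent with $\dim\g\le 8$, or solvable with $\dim\g\le6$. Then $S(\g)$ has a strongly complete subalgebra which is freely generated by homogeneous elements of degree at most two.

\hd{Proof.} By Lemma 2 it suffices to find a quadratic system, and we may assume that $\g$ is minimal and nonabelian. By Lie's theorem there is $a\notin Z$ such that $A=Z+ka$ is an ideal. In the nilpotent case $a\in Z_2$. Lemma 3(i) gives $\dim Z\ge1$, and $\dim Z\ge2$ if $\g$ is nilpotent. Hence $\dim\g/Z\le6$, and $s(\g)\le2$ by Lemma 3(iii).

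Suppose that $s(\g)=1$. The nonzero forms $B_\xi$ are decomposable and make up a linear space together with zero. So the corresponding planes in $\g^*$ meet pairwise. They therefore share a line or lie in a common three-dimensional space. A common line would give an abelian hyperplane, which is a CP. Hence $\dim\g/Z=3$. Write $\g=A\oplus\la u_1,u_2\ra$. The elements $p=[u_1,a]$ and $q=[u_2,a]$ of $A$ are independent. A basis of $A$, together with $pu_2-qu_1$, is a quadratic system.

Suppose that $s(\g)=2$, so that $\dim\g/Z\ge5$. The nilpotent case is covered by Propositions 5 and 10. In the remaining case $n=6$, $\dim Z=1$ and $[\g,a]=A$. So $\g^a=A\oplus\la v,v'\ra$ has codimension two. Let $\lambda(x)$ be the trace of $\ad x$ on $A$, so that $[x,a]\equiv\lambda(x)a$ modulo $Z$. The map $u\mapsto[u,a]$ identifies $\g/\g^a$ with $A$, and
$$[[x,u],a]=[x,[u,a]]-\lambda(x)[u,a].$$
Hence $x$ has trace $\lambda(x)-2\lambda(x)=-\lambda(x)$ on $\g/\g^a$. Since $\g$ is unimodular, it acts on $\g^a/A$ with trace zero. In particular the two-dimensional Lie algebra $\g^a/A$ is abelian, that is, $[v,v']\in A=[\g,a]$. As $\g$ has no CP, $[v,v']\ne0$. So Proposition 4 applies.\qed

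\sub{3.3 The counterexamples}
{\bf Example 12.} Let $\g$ be the $7$-dimensional solvable Lie algebra with basis $t,x_1,x_2,y_1,y_2,z_1,z_2$ and nonzero brackets
$$[t,x_i]=i\,x_i,\quad[t,y_i]=-i\,y_i,\quad[x_i,y_i]=z_i\quad(i=1,2),\qquad[x_1,y_2]=y_1 .$$
The last six basis elements span a nilpotent Lie algebra, on which $t$ acts as a derivation. We have $Z=\la z_1,z_2\ra$, $s(\g)=2$ and $c(\g)=5$. Direct computation shows that
$$C=z_1z_2t+z_2x_1y_1+2z_1x_2y_2-x_2y_1^2$$
is an invariant. Its derivatives with respect to $t,x_1,y_1,x_2,y_2$ are
$$z_1z_2,\qquad z_2y_1,\qquad z_2x_1-2x_2y_1,\qquad 2z_1y_2-y_1^2,\qquad 2z_1x_2 .$$
We check the conditions of Theorem 6.
\begin{itemize}
\item[(a)] At a common zero, either $z_1=y_1=z_2x_1=0$, or $z_2=x_2=2z_1y_2-y_1^2=0$. Both loci have codimension three.
\item[(b)] The only variable whose square occurs is $y_1$. So a square in the span would be a multiple of $y_1^2$. But $y_1^2$ occurs only together with $z_1y_2$.
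\item[(c)] The fourth derivative does not lie in the ideal $(z_1,z_2)$.
\end{itemize}
Hence $d(\g)\ge3$. Since $k[z_1,z_2,y_1,x_2,C]$ is complete, $d(\g)=3$.

\hd{Example 13.} Let $\g$ be the $9$-dimensional three-step nilpotent Lie algebra with basis $x_2,\dots,x_{10}$ and nonzero brackets\\
$[x_2,x_3]=x_5$, $[x_2,x_4]=x_6$, $[x_3,x_4]=x_7$, $[x_2,x_5]=x_7$, $[x_2,x_6]=x_8$,\\
$[x_3,x_5]=x_8$, $[x_3,x_6]=x_9$, $[x_4,x_5]=x_9$, $[x_4,x_6]=x_{10}$.\\
It has the form (\ref{fam}) with $(u_0,u_1,u_2,a_1,a_2)=(x_2,\dots,x_6)$. We have $Z=\la x_7,\dots,x_{10}\ra$, $s(\g)=2$ and $c(\g)=7$. The derivatives of the invariant (\ref{cas}) with respect to $x_2,\dots,x_6$ are
$$\ell_1=x_8x_{10}-x_9^2,\qquad \ell_2=x_8x_9-x_7x_{10},\qquad \ell_3=x_7x_9-x_8^2,$$
$$\ell_4=x_5x_{10}-x_6x_9+x_7x_8,\qquad \ell_5=x_6x_8-x_5x_9-x_7^2 .$$
Again we check the conditions of Theorem 6.
\begin{itemize}
\item[(a)] The quadrics $\ell_1,\ell_2,\ell_3$ generate the ideal of the twisted cubic. This is a prime ideal of height two, and it does not contain $\ell_5$.
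\item[(b)] Suppose that $\varphi^2$ lies in the span. Only the squares of $x_7,x_8,x_9$ occur, so $\varphi\in\la x_7,x_8,x_9\ra$. A combination of the $\ell_i$ which is free of $x_5,x_6,x_{10}$ is a multiple of $\ell_3$. As $\ell_3$ has rank three, $\varphi=0$.
\item[(c)] Three elements of $Z$ have a common zero $\zeta\ne0$ in $Z^*$. If $\ell_4$ and $\ell_5$ lay in the ideal which they generate, then both would vanish at $\zeta$ for all values of $x_5,x_6$. This forces $x_8,x_9,x_{10}$, and then also $x_7$, to vanish at $\zeta$, which is absurd.
\end{itemize}
Hence $d(\g)\ge3$. Since $k[x_5,\dots,x_{10},C]$ is complete, $d(\g)=3$.

\hd{Theorem 14.} There are solvable Lie algebras with $d(\g)=3$ in every dimension $n\ge7$, and nilpotent ones in every dimension $n\ge9$. In particular, Milovanov's conjecture is false.

\hd{Proof.} Add an abelian direct summand to Example 12 or Example 13. The conditions of Theorem 6 still hold for the same $C$; for (c), set the new variables equal to zero. Adjoining the new variables to the complete subalgebras above gives $d(\g)\le3$.\qed

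\sub{3.4 A few observations}
{\it 3.4.1. Other fields.} Examples 12 and 13 are defined over $\mathbb Q$, and completeness is preserved under extension of scalars. So the conjecture fails over every field of characteristic zero, and in particular over $\mathbb R$.

\medskip\noindent
{\it 3.4.2. A quotient of Example 12.} Dividing Example 12 by $k(z_1-z_2)$ gives, up to isomorphism, the $6$-dimensional Lie algebra of [O2, 2.2(3)], which satisfies the conjecture. In this quotient $z_1z_2$ becomes a square, so condition (b) is lost.

\medskip\noindent
{\it 3.4.3. What remains open.} Theorem 8 gives $d(\f_1)=2$. Theorem 6 applies to $\f_2$ with $C=\kappa_2$. Indeed, the five generic Pfaffians contain no square of a variable, and they generate a prime ideal of height three which contains no linear form. So $d(\f_2)=3$. We do not know whether $d(\f_s)=s+1$ for all $s$. Nor do we know whether the bound of Theorem 7(i) can be replaced by one that is linear in $s$.

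\end{document}
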